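\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\DuH}{Duistermaat-Heckman\ }
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title[Prescribed Duistermaat-Heckman measures]
{Hamiltonian actions with prescribed Duistermaat-Heckman measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine which measures are \DuH measures of Hamiltonian circle
actions on compact connected symplectic manifolds. Already in dimension
six, the \DuH functions approximate every non-negative continuous
function on an interval.
\end{abstract}
\maketitle

\section{Introduction}

Consider an effective action of a torus $T$ on a compact connected
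symplectic manifold $(M,\omega)$ of dimension $2N$, with moment map
$$\Phi : M \to \ft^*.$$
Pushing forward the {\bf Liouville measure} $\omega^N/N!$ by $\Phi$ gives
the {\bf \DuH measure} \cite{DH}. Its density, which we regard as a
function on the polytope $\Phi(M)$, is the {\bf \DuH function}.
The {\bf complexity} of the action is $N-\dim T$. A circle action is
{\bf semifree} if it is free away from its fixed points.

The \DuH function is log-concave when $M$ has an invariant K\"ahler
structure \cite{graham} and when the complexity is at most one \cite{CK}.
Karshon \cite{karshon} showed that this fails in general: she produced
a circle action on a six-manifold whose \DuH function is a multiple of
$1+(2-t)(3-t)$. Lin \cite{lin} replaced the four-torus in her example by
an arbitrary symplectic four-manifold with $b^+>1$, and so obtained
simply connected examples. In all of these the function is a quadratic
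polynomial. For actions of complexity one whose non-empty reduced spaces
are all surfaces, the possible functions are known from the
classification of Karshon and Tolman \cite{KT}.

In this paper we find all the \DuH functions of circle actions. Call a
function $f:[a,b]\to\R$, where $a<b$, {\bf admissible} if
\begin{enumerate}
\item[(i)] $f$ is continuous and piecewise polynomial, with finitely many
pieces;
\item[(ii)] $f'(t+)\le f'(t-)$ for $a<t<b$;
\item[(iii)] $f(t)>0$ for $a<t<b$.
\end{enumerate}
These conditions are known to be necessary \cite{DH,GLS,graham}. We show
that there are no others.

\begin{theorem}\label{all}
A function on $[a,b]$ is the \DuH function of a Hamiltonian circle action
on a compact connected symplectic manifold if and only if it is
admissible. The manifold can be chosen simply connected and the action
semifree.
\end{theorem}

If the function does not vanish at the endpoints, we can also prescribe
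the dimension.

\begin{theorem}\label{fixed}
Let $n\ge2$, and let $f$ be admissible with $f(a),f(b)>0$. Then $f$ is the
\DuH function of a semifree Hamiltonian circle action on a compact
connected symplectic manifold of dimension $2n+2$ if and only if, on each
piece, $f$ has degree at most $n$ and the constant $f^{(n)}$ is an
integer. The manifold can be chosen simply connected.
\end{theorem}

In particular, every positive admissible function of degree at most $n$
occurs in dimension $2n+4$. This bound is sharp, because $f^{(n)}$ is
rational for every circle action in dimension $2n+2$, semifree or not.
For the same reason, Theorem \ref{fixed} lists, up to constant factors,
all the positive \DuH functions of circle actions in dimension $2n+2$.

For tori of any rank, no trace of log-concavity is left as soon as the
complexity exceeds one.

\begin{theorem}\label{dense}
Let $\Delta\subset\R^d$ be a Delzant polytope. Every non-negative
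continuous function on $\Delta$ is a uniform limit of \DuH functions of
Hamiltonian $T^d$-actions, with moment image $\Delta$, on compact simply
connected symplectic manifolds of dimension $2d+4$.
\end{theorem}

The hypothesis on the endpoints cannot be dropped from Theorem
\ref{fixed}: in dimension six, a \DuH function that vanishes at both
endpoints is log-concave \cite{lin}. For an arbitrary admissible function
of degree at most $n$ our manifold has dimension at most $6n+6$; we do not
know the least dimension. Our actions have fixed components of positive
dimension, and we do not decide whether log-concavity holds for actions
with isolated fixed points.

The manifolds are singular symplectic fibrations over a sphere, glued
from regions bounded by graphs of Hamiltonians, as in the work of Lalonde
and McDuff on Hofer's metric; see \cite[\S3.2]{mcduff}. Lemma \ref{plug}
is a variant, with cone points in place of handles, of the fact that a
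product of commutators bounds a fibration of arbitrarily small area
\cite{lalonde}. The two shears in Lemma \ref{group} encode Karshon's
example, and they are our only source of convexity. The main step, Lemma
\ref{average}, turns an inequality that holds in the mean on each level
set of the moment map into one that holds pointwise. A passage from mean
to pointwise inequalities, proved differently, is the basis of the ball
packings in \cite{packing}, and averaging by rapidly varying Hamiltonians
appears in \cite{polterovich}.

We take the circle to be $\R/\Z$, normalize Lebesgue measure on $\ft^*$ by
the weight lattice, and define Hamiltonian vector fields by
$\iota(X_H)\omega=-dH$. We write $s_+=\max(s,0)$.

\section{The construction}

Let $Z$ be a compact symplectic toric manifold with moment polytope $P$.
We view functions on $P$ as functions on $Z$. Let $T$ be a subtorus, with
moment map $\Phi$ and image $\Delta=\Phi(Z)$. Assume that the level sets
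of $\Phi$ are the orbits of a Hamiltonian action of a compact connected
Lie group $G$. Fix a positive integer $A$, let $Y$ be the torus
$\R^2/\Z^2$ with the form $A\,dp\wedge dq$, and put
$$F=Y\times Z .$$
Denote by $\omega_F$ the symplectic form of $F$ and by $V$ its \DuH
function. The group $\Gamma=Y\times G$ acts on $F$. The $\Gamma$-average
of a continuous function $H$ on $F$ has the form $\overline H\circ\Phi$
for a continuous function $\overline H$ on $\Delta$, the {\bf mean} of
$H$. The push-forward of $H$ times Liouville measure has density
$\overline H\,V$.

If $\psi^s$ is the flow of a Hamiltonian $H$, then the pullback of the
symplectic form $\omega$ by $(w,s)\mapsto\psi^s(w)$ is
\begin{equation}\label{pullback}
\omega+dH\wedge ds .
\end{equation}

An {\bf automorphism} of $F$ is a symplectomorphism that preserves $\Phi$.
Automorphisms are equivariant and preserve means. Let $\cG$ be the normal
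subgroup of the automorphism group that is generated by the involution
$$\tau(p,q,z)=(-p,-q,z).$$

\begin{lemma}\label{group}
The group $\cG$ contains $\Gamma$. If $u:Z\to\R$ generates a circle action
that preserves $\Phi$, then $\cG$ contains the time one map of $4Au^2$.
\end{lemma}

\begin{proof}
If an automorphism $g$ satisfies $\tau g\tau=g^{-1}$, then
$g^2=(g\tau g^{-1})\tau\in\cG$. So $\cG$ contains the translations of $Y$.
Let $R^s$ be the flow of $u$, and put
\begin{align*}
\alpha(p,q,z)&=(p+u(z),\ q,\ R^{-Aq}z),\\
\beta(p,q,z)&=(p,\ q+u(z),\ R^{Ap}z).
\end{align*}
These maps are well defined because $A$ is an integer, and they are
automorphisms by \eqref{pullback}. Conjugation by $\tau$ inverts them, so
$\alpha^2,\beta^2\in\cG$. The maps $\beta^2\alpha^2$ and $\alpha^2\beta^2$
differ by $z\mapsto R^{8Au(z)}z$, which is the time one map of $4Au^2$.

The commutator of $\alpha^2$ with the translation $q\mapsto q+s$ is
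$R^{\pm2As}$. Hence $\cG$ contains every circle subgroup of $G$, and these
generate $G$.
\end{proof}

A {\bf flat bundle} over a surface with area form $\sigma$ is an
$F$-bundle whose transition maps are locally constant automorphisms,
equipped with the form $\omega_F+\sigma$. Its \DuH function is
$(\int\sigma)V$.

\begin{lemma}\label{plug}
Let $D$ be a closed disc with an area form $\sigma$. A flat bundle over a
collar of $\partial D$ whose monodromy lies in $\cG$ is the boundary collar
of a compact simply connected Hamiltonian $T$-manifold with \DuH function
$(\int_D\sigma)V$.
\end{lemma}

We call this manifold a {\bf plug}.

\begin{proof}
Write the monodromy as a product of $r\ge1$ conjugates of $\tau$, and
extend the flat bundle over $D$ minus $r$ points, with these monodromies
around the punctures. Near a puncture the bundle is isomorphic to
$$\bigl(((D'\smallsetminus 0)\times Y)/{\pm1}\bigr)\times Z,$$
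where $D'\subset\C$ is a small round disc. Fill in the central fiber. The
orbifold $(D'\times Y)/{\pm1}$ has four singular points, each modeled on
$\C^2/{\pm1}$. Since $(\C^2\smallsetminus0)/{\pm1}$ is symplectomorphic to
the complement of the zero section in $T^*S^2$, we get a smooth symplectic
four-manifold $W$ by replacing each singular point by a Lagrangian sphere.
Glue in $W\times Z$. This adds only a set of measure zero, so the \DuH
function is as claimed.

The orbifold deformation retracts to $Y/{\pm1}\cong S^2$, and $W$ is
obtained from it by replacing cones on $\R P^3$ by disc bundles over
$S^2$. So $W$ is simply connected, and so is $W\times Z$. The fundamental
group of the flat bundle is generated by $\pi_1(F)$ and lifts of loops
around the punctures, all of which die in the copies of $W\times Z$.
\end{proof}

Our pieces will be glued along hypersurfaces in the space
$$E=F\times\R\times\R/\Z,$$
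with coordinates $(w,h,\theta)$, form $\omega_F+dh\wedge d\theta$, and
moment map $\Phi(w)$. Let $K$ be a smooth $T$-invariant function on
$F\times\R/\Z$. In the coordinate $s=h-K$ the form reads
\begin{equation}\label{collar}
\omega_F+dK\wedge d\theta+ds\wedge d\theta .
\end{equation}
A {\bf cap bounded by $K$} is a compact connected Hamiltonian $T$-manifold
in which a neighborhood of the boundary is identified with a neighborhood
of $\{h=K\}$ in $\{h\le K\}$, and whose fundamental group is generated by
the loops in one copy of $F$ in its boundary. All identifications preserve
symplectic forms and moment maps.

\begin{lemma}\label{average}
Let $K$ be independent of $\theta$, and suppose that it bounds a cap with
\DuH function $\rho$. Let $k$ be a smooth function on $\ft^*$ with
$k>\overline K$ on $\Delta$. Then $k\circ\Phi$ bounds a simply connected
cap with \DuH function $\rho+(k-\overline K)V$.
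\end{lemma}

\begin{proof}
We begin with a way to change the function that bounds a given cap. Let
$\chi$ be a smooth invariant function on $F\times\R/\Z$, and let
$\psi_\theta^s$ be the flow of $\chi(\cdot,\theta)$ on $F$. The time one
map of $\chi$ on $E$ carries a region $\{h\le K_0\}$ to $\{h\le K_1\}$,
where
\begin{equation}\label{gauge}
K_1(\psi^1_\theta w,\theta)=K_0(w,\theta)
 -\int_0^1(\partial_\theta\chi)(\psi^s_\theta w,\theta)\,ds .
\end{equation}
So a cap bounded by $K_0$ is also bounded by $K_1$. Taking means in
\eqref{gauge} gives
$\int\overline{K_1}\,d\theta=\int\overline{K_0}\,d\theta$.

Approximating the integral over $\Gamma$ by a finite average, choose
$\epsilon>0$ and $g_1,\dots,g_r\in\Gamma$ such that
$$K^*:=\frac1r\sum_{j=1}^r K\circ g_j<k\circ\Phi-2\epsilon .$$
Read the index $j$ modulo $r$. Fix a smooth function $\lambda_0$ on
$\R/\Z$ that vanishes near $0$ and has integral one. Let $\nu$ be a large
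multiple of $r$, and put $\lambda(\theta)=\lambda_0(\nu\theta)$. By
\eqref{gauge} with $\chi=B(\theta)K$, where $B'=1-\lambda$, our cap is
bounded by $\lambda K$. Define a smooth function $J$ on $F\times\R/\Z$ by
$$J(w,\theta)=\lambda(\theta)K(g_jw)
 \qquad\text{for } j/\nu\le\theta\le(j+1)/\nu .$$

Consider the two regions
$$\{\lambda K\le h\le\lambda K+\epsilon/2\},\qquad
  \{J+\epsilon/2\le h\le J+\epsilon\},$$
with the coordinate $s=h-\lambda K$ on the first and $s=h-J$ on the
second. Attach the first to the cap along $s=0$. Attach the second to the
first along $s=\epsilon/2$, using over the arc $j/\nu<\theta<(j+1)/\nu$
the map $(w,s,\theta)\mapsto(g_jw,s,\theta)$. This map is symplectic by
\eqref{collar}. Over a small punctured disc around each point
$(s,\theta)=(\epsilon/2,j/\nu)$ the function $\lambda$ vanishes, so there
we have a flat bundle with monodromy in $\Gamma$. By Lemmas \ref{group}
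and \ref{plug} we can replace the part over each such disc by a plug. The
result is a cap bounded by $J+\epsilon$, with \DuH function
$\rho+\epsilon V$. It is simply connected by van Kampen's theorem: the
plugs kill $\pi_1(F)$ and the loops around the discs, and hence also the
fundamental group of the original cap.

Now apply \eqref{gauge} to $K_0=J+\epsilon$ and
$$\chi(w,\theta)=\int_0^\theta\bigl(J(w,\theta')-K^*(w)\bigr)\,d\theta'.$$
This function has period $r/\nu$ in $\theta$, so its differential along
$F$ is $O(1/\nu)$, and $\psi^s_\theta$ moves points by $O(1/\nu)$ for
$0\le s\le 1$. Also, $\partial_\theta\chi=J-K^*$ is Lipschitz in $w$,
uniformly in $\theta$ and $\nu$. Therefore $K_1=K^*+\epsilon+O(1/\nu)$,
which is less than $k\circ\Phi$ if $\nu$ is large enough. Attach the region
$\{K_1\le h\le k\circ\Phi\}$. Since
$\int\overline{K_1}\,d\theta=\overline K+\epsilon$, this adds
$(k-\overline K-\epsilon)V$ to the \DuH function.
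\end{proof}

Call a continuous invariant function $H$ on $F$ {\bf fillable} if for every
$\epsilon>0$ there is a smooth invariant function $K$ on $F$, with
$H<K<H+\epsilon$, that bounds a cap with \DuH function
$(\overline K-\overline H)V$.

\begin{proposition}\label{glue}
Let $H_1,\dots,H_r$ be fillable, and suppose that $\sum\overline{H_j}<0$ on
$\Delta$. Then $-V\sum\overline{H_j}$ is the \DuH function of a Hamiltonian
$T$-action, with moment image $\Delta$, on a compact simply connected
symplectic manifold of dimension $\dim Z+4$. If $T$ is a circle that acts
semifreely on $Z$ and on the caps for the $H_j$, this action is semifree.
\end{proposition}

\begin{proof}
Choose smooth functions $k_j$ with $k_j>\overline{H_j}$ and
$\kappa:=-\sum k_j>0$ on $\Delta$. By Lemma \ref{average}, $k_j\circ\Phi$
bounds a simply connected cap with \DuH function $(k_j-\overline{H_j})V$.
From now on we write $k_j$ and $\kappa$ also for their compositions with
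$\Phi$.

Let $\Sigma$ be a sphere with $r$ open discs removed, with an area form
$\sigma$ of total area one. Near each boundary circle choose coordinates
with $s\ge0$ and $\sigma=ds\wedge d\theta$. There are one-forms $\eta_j$ on
$\Sigma$ such that $d\eta_j=-\sigma$ and
$\eta_j=(\delta_{ij}-s)\,d\theta$ near the $i$th boundary circle, since
these conditions are compatible with Stokes' formula. On $F\times\Sigma$
take the closed form
$$\Omega=\omega_F+d\sum_j k_j\eta_j
 =\omega_F+\kappa\,\sigma+\sum_j dk_j\wedge\eta_j .$$
The functions $k_j$ Poisson commute, so if $\dim F=2N$ then
$$\Omega^{N+1}=(N+1)\,\kappa\,\sigma\wedge\omega_F^N .$$
Thus $\Omega$ is symplectic, with moment map $\Phi$ and \DuH function
$\kappa V$. Near the $i$th boundary component,
$\Omega=\omega_F+dh\wedge d\theta$ with $h=k_i+\kappa s$. This identifies a
collar with a neighborhood of $\{h=k_i\}$ in $\{h\ge k_i\}$, so we can glue
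in the $i$th cap. The resulting closed manifold is simply connected by van
Kampen's theorem, and its \DuH function is
$$\kappa V+\sum_j(k_j-\overline{H_j})V=-V\sum_j\overline{H_j}.$$
Outside the caps with which we started, the only stabilizers are those
that occur in $Z$.
\end{proof}

It remains to find fillable functions. Identify an open square of area $A$
in $Y$ symplectically with the disc $\{\pi|\zeta|^2<A\}\subset\C$, and put
$x_0=\pi|\zeta|^2$. A function on $[0,\infty)\times P$ that is independent
of $x_0$ for $x_0\ge A_0$, where $A_0<A$, defines a function on $F$. We
call a rational polyhedron, not necessarily bounded, {\bf Delzant} if at
each of its points the primitive normals to the facets through that point
are part of a basis of the lattice.

\begin{lemma}\label{fill}
The following functions are fillable.
\begin{enumerate}
\item[(a)] Constants, and $\pm4A\ell^2$ for every affine function $\ell$ on
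$P$ with integral linear part.
\item[(b)] Any maximum $H$ of finitely many affine functions on
$[0,\infty)\times P$ that is independent of $x_0$ for $x_0\ge A_0$, where
$A_0<A$, and whose epigraph
$Q=\{h\ge H\}\subset[0,\infty)\times P\times\R$ is Delzant.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $H$ be one of these functions, with flow $\psi^s$, and let
$K=H+\delta$ with $\delta>0$ small. By \eqref{pullback} and \eqref{collar},
the map $(w,s,\theta)\mapsto(\psi^\theta w,s,\theta)$ identifies a collar
of $\{h=K\}$ with a flat bundle with monodromy $\psi^{\pm1}$. This
monodromy is in $\cG$ by Lemma \ref{group}. A plug over a disc of area
$\delta$ is the required cap.

(b) Over the disc in $Y$, the space $E$ is toric with moment image
$[0,A)\times P\times\R$. Perform Lerman's symplectic cut \cite{lerman}
along the facets of $Q$ that lie in the graph of $H$. The result is smooth
because $Q$ is Delzant. Where $x_0>A_0$, the circles that are collapsed act
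trivially on $Y$, so the cut extends as a product over the rest of $Y$. We
get a Hamiltonian $T$-manifold that contains $\{h>H\}\subset E$ as the
complement of finitely many submanifolds of codimension two. For any smooth
invariant $K>H$, its subset $\{h\le K\}$ is compact and has \DuH function
$(\overline K-\overline H)V$. The fundamental group of this subset is
generated by $\pi_1(F)$ and the $\theta$-circle. Over a point of $F$ that
has $x_0>A_0$ and maps to a vertex of $P$, the cut collapses the
$\theta$-circle to a point. So the subset is a cap.
\end{proof}

\section{Torus actions}

\begin{proof}[Proof of Theorem \ref{dense}]
Let $Z$ be the toric manifold with polytope $\Delta$, and take $T=G=T^d$
and $A=1$. Then $V=1$, and every function on $\Delta$ is its own mean. It
is enough to approximate a positive polynomial $f(x_1,\dots,x_d)$. Choose
a positive integer $m$ such that $4m|x|^2-f$ is convex on $\Delta$, and
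approximate this function uniformly by a maximum $H$ of finitely many
affine functions with rational linear parts. After a generic small change
of their constant terms, the epigraph of $H$ in $\Delta\times\R$ is a
simple polyhedron.

Its normal fan is simplicial and fills a half-space. The cones in the
boundary of the half-space are the normal cones of $\Delta$, which are
smooth. A simplicial fan can be made smooth by finitely many star
subdivisions, each at a lattice point in the relative interior of a
non-smooth cone \cite[\S2.6]{fulton}. In our case these lattice points lie
in the open half-space. Each subdivision is therefore achieved by cutting
off an arbitrarily small neighborhood of a face by an inequality
$h\ge\ell(x)$, with $\ell$ affine. So after a further uniformly small
change of $H$ we may assume that its epigraph is Delzant.

By Lemma \ref{fill}, the functions $H$ and $-4x_1^2,\dots,-4x_d^2$ are
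fillable. Apply Proposition \ref{glue} to $H$ and $m$ copies of each
$-4x_i^2$. We obtain the \DuH function $4m|x|^2-H$, which is as close to
$f$ as we wish.
\end{proof}

\section{Circle actions}

We first recall why the conditions in Theorems \ref{all} and \ref{fixed}
are necessary. Let $\dim M=2n+2$. On an interval of regular values that
contains $t_0$,
$$f(t)=\frac1{n!}\int_{M_{t_0}}\bigl([\omega_{t_0}]+(t-t_0)e\bigr)^n,$$
where $(M_{t_0},\omega_{t_0})$ is the reduced space and $e$ is, up to sign,
the Chern class of the level set over it \cite{DH}. The class $e$ is
rational. If the action is semifree, $M_{t_0}$ is a manifold and $e$ is
integral. This gives the conditions on the degree and on $f^{(n)}$.

By \cite{GLS}, the change in the polynomial across a critical value $c$ is
a sum over the fixed components $X$ at that level. If $X$ has normal
weights $a_1,\dots,a_k$, its term is
$$\frac{\operatorname{vol}X}{a_1\cdots a_k}\,
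 \frac{(t-c)^{k-1}}{(k-1)!}+O\bigl((t-c)^k\bigr).$$
Local extrema of $\Phi$ are global, so for $a<c<b$ there are weights of
both signs. Thus $k\ge2$, and $a_1a_2<0$ if $k=2$. This gives (i) and (ii).
The fixed point set does not separate $M$, so every interior level contains
a point where $\Phi$ is a submersion. This gives (iii).

For the converse we may assume that $a=0$. Fix integers $i,j,m\ge0$, and
let $L=b+2$. Let $P$ be the product of the simplex
$$y_0,\dots,y_i,\ y'_0,\dots,y'_j\ge0,\qquad
 \textstyle\sum y_k+\sum y'_k=b$$
with the cube $0\le x_1,\dots,x_m\le L$. Then
$Z=\C P^{i+j+1}\times(S^2)^m$. Let $T$ be the circle with moment map
$t=y_0+\dots+y_i$, which acts semifreely, and let
$G=U(i+1)\times U(j+1)\times SO(3)^m$. For a continuous function $\phi$ on
$P$, let $[\phi](t)$ be its integral over the slice at level $t$. Then
$$[1]=L^m\,\frac{t^i(b-t)^j}{i!\,j!},\qquad
 [\phi]=\overline\phi\,[1],\qquad V=A\,[1].$$
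Call an affine function on $P$ {\bf elementary} if it has the form
$$\ell=\pm(u-c-x_1-\dots-x_k),$$
where $u$ is one of $t,y_0,y_0'$, where $0\le k\le m$, and where
$-1\le c\le b+1$ and $c\ne0,b$. By the choice of $L$, an elementary
function vanishes at no vertex of $P$.

\begin{lemma}\label{hinge}
Let $\ell$ be elementary, let $C\ge0$, and suppose that $A>C+\max|\ell|$.
Then $H=(C+\ell_+-x_0)_+$ is fillable by caps on which $T$ acts
semifreely, and it has the same mean as $(C+\ell_+)^2/(2A)$.
\end{lemma}

\begin{proof}
The last claim follows by integrating over $Y$. The epigraph $Q$ of $H$ is
defined by the inequalities of $P$ together with
$$x_0\ge0,\qquad h\ge0,\qquad h+x_0\ge C+\ell,\qquad h+x_0\ge C,$$
where we omit the fourth if $C=0$.

We claim that at each point of $Q$ the active inequalities have linearly
independent normals. Consider the $(h,x_0)$-components of the active ones
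among the four that are displayed. They are dependent only if the last two
are active, or if $C=0$ and the first three are active. In either case
$\ell=0$ at the point, and there is just one relation among these
components; the corresponding combination of the normals is $\pm d\ell$.
If $d\ell$ were in the span of the active normals of $P$, then $\ell$ would
vanish on a face of $P$, hence at a vertex. This proves the claim.

By the symmetry between $y$ and $y'$ we may assume that $u\ne y_0'$. Use
the lattice coordinates
$$x_m,\dots,x_1,\ h,\ x_0,\ y_0,\dots,y_i,\ y'_1,\dots,y'_j,$$
in this order. Change the signs either of $x_1,\dots,x_m$ or of all the $y$
and $y'$ coordinates, according to the sign in $\ell$. Then each normal,
and also $dt$, is up to sign a vector of zeros and ones in which the ones
are consecutive. A matrix with such rows is totally unimodular
\cite[\S19.3]{schrijver}, so every linearly independent set of these
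vectors is part of a lattice basis. Hence $Q$ is Delzant, and Lemma
\ref{fill}(b) applies. It also follows that the subtorus spanned by the
normals at any point of $Q$ either contains $T$ or meets it trivially. So
$T$ acts semifreely on the caps.
\end{proof}

Let $\cC$ be the set of functions $[\phi]$, where $\phi$ is a finite sum of
constants and of terms
$$\tfrac12\ell_+^2,\qquad-\tfrac12\ell_+^2,\qquad -C\ell_+,$$
with $\ell$ elementary and $C\ge0$. This set is closed under addition and
does not depend on $A$.

\begin{lemma}\label{cone}
If $[\phi]\in\cC$ and $\overline\phi>0$ on $[0,b]$, then $[\phi]$ is the
\DuH function of a semifree Hamiltonian circle action on a compact simply
connected symplectic manifold of dimension $2(i+j+m+3)$.
\end{lemma}

\begin{proof}
Choose $A$ so large that Lemma \ref{hinge} applies to all the $\ell$ and
$C$ that occur in $\phi$. We have
\begin{align*}
-\tfrac12\ell_+^2&=(8A^2-1)\cdot\tfrac12\ell_+^2
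  +8A^2\cdot\tfrac12(-\ell)_+^2-4A^2\ell^2,\\
C\ell_+&=\tfrac12(C+\ell_+)^2-\tfrac12\ell_+^2-\tfrac12C^2 .
\end{align*}
So $-\phi/A$ is a finite sum of constants, of functions $-4A\ell^2$, and of
functions $(C+\ell_+)^2/(2A)$ as in Lemma \ref{hinge}, with $C=0$ allowed.
By Lemmas \ref{fill}(a) and \ref{hinge}, $-\overline\phi/A$ is a sum of
means of fillable functions whose caps are semifree. Proposition
\ref{glue} now gives the \DuH function $V\overline\phi/A=[\phi]$.
\end{proof}

\begin{lemma}\label{splines}
The set $\cC$ contains the following functions.
\begin{enumerate}
\item[(a)] The function $g(t)\,t^i(b-t)^j/(i!\,j!)$, whenever $g$ satisfies
{\rm (i)} and {\rm (ii)} and, on each piece, has degree at most $m+2$ and
$g^{(m+2)}\in\Z$.
\item[(b)] All real multiples of $(t-c)_+^{i+k}(b-t)^j$ and of
$(c-t)_+^{j+k}\,t^i$, for $0<c<b$ and $2\le k\le m+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
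We use the formula
$$\int_{[0,\infty)^k}\frac{(s-x_1-\dots-x_k)_+^{l}}{l!}\,dx
 =\frac{s_+^{k+l}}{(k+l)!}\qquad(l=1,2).$$
If $s<L$, the integrand is supported in $[0,L]^k$.

(a) Let $0<c<b$ or $c=-1$, and take $\ell=t-c-x_1-\dots-x_k$. The terms
$\pm\frac12\ell_+^2$ and $-C\ell_+$ give, respectively,
$$g=\pm L^{m-k}\,\frac{(t-c)_+^{k+2}}{(k+2)!},\qquad
 g=-CL^{m-k}\,\frac{(t-c)_+^{k+1}}{(k+1)!}\qquad(0\le k\le m).$$
By adding these we get all integer multiples of $(t-c)_+^{m+2}/(m+2)!$, all
real multiples of $(t-c)_+^k$ for $2\le k\le m+1$, and all non-positive
multiples of $(t-c)_+$. The terms $-C(t+1)$ and $-C(b+1-t)$ and the
constants give all affine functions. Every $g$ as in the statement is a sum
of such functions: expand its first piece in powers of $t+1$, and its
change across each break point $c$ in powers of $t-c$.

(b) Take $\ell=y_0-c-x_1-\dots-x_k$. On a slice,
$y_0=t-y_1-\dots-y_i$. Integrating over $y_1,\dots,y_i$ as well, we see
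that $[\frac12\ell_+^2]$ and $[\ell_+]$ are positive multiples of
$(t-c)_+^{i+k+2}(b-t)^j$ and of $(t-c)_+^{i+k+1}(b-t)^j$. Adding as before
gives the first family. The second is obtained in the same way from
$\ell=y_0'-(b-c)-x_1-\dots-x_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fixed}]
Take $i=j=0$ and $m=n-2$. By Lemma \ref{splines}(a), $f=[\phi]\in\cC$.
Since $\overline\phi=f/L^m>0$, Lemma \ref{cone} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
Let $f$ be admissible on $[0,b]$, with break points $c_1<\dots<c_r$ and
with pieces $f_0,\dots,f_r$ of degree at most $n$. Let $i$ and $j$ be the
orders of vanishing of $f$ at $0$ and at $b$, and let
$m=\max(i,\,j,\,n-i-j-1)$.

The polynomial $(t-c_\nu)^{i+2}(b-t)^j$ is invertible modulo $t^i$. So
there is a linear combination $R_\nu$ of the polynomials
$(t-c_\nu)^{i+k}(b-t)^j$, $2\le k\le i+1$, such that
$$R_\nu\equiv f_\nu-f_{\nu-1}\pmod{t^i}.$$
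Likewise there is a linear combination $S_\nu$ of the polynomials
$(c_\nu-t)^{j+k}t^i$, $2\le k\le j+1$, such that
$$S_\nu\equiv f_{\nu-1}-f_\nu\pmod{(b-t)^j}.$$
Let $B_\nu$ be the function that equals $S_\nu$ for $t\le c_\nu$ and
$R_\nu$ for $t\ge c_\nu$. It is of class $C^1$, and it belongs to $\cC$ by
Lemma \ref{splines}(b).

On the $\mu$th piece, $f-\sum B_\nu$ is the polynomial
$$f_\mu-\sum_{\nu\le\mu}R_\nu-\sum_{\nu>\mu}S_\nu .$$
This is congruent to $f_0\equiv0$ modulo $t^i$ and to $f_r\equiv0$ modulo
$(b-t)^j$. Hence
$$f-\sum_\nu B_\nu=g(t)\,\frac{t^i(b-t)^j}{i!\,j!},$$
where $g$ is piecewise polynomial of degree at most
$\max(n-i-j,\,i+1,\,j+1)=m+1$. The function $g$ satisfies (i) and (ii),
because $f$ does and the $B_\nu$ are $C^1$. By Lemma \ref{splines}(a) we
conclude that $f=[\phi]\in\cC$.

The continuous function $\overline\phi$ equals $f/[1]$ on $(0,b)$, so it is
positive there. It is also positive at $0$ and $b$, because $f$ and $[1]$
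vanish to the same orders at these points. By Lemma \ref{cone}, $f$ is the
\DuH function of a semifree action on a compact simply connected manifold
of dimension $2(i+j+m+3)\le6n+6$.
\end{proof}

\end{document}
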